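\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{NB}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kr}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ox}{\otimes}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\cyc}[1]{\mathfrak{S}_{#1}\,}
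\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title[Flat metric connections with skew torsion]{The classification of flat
metric connections with skew torsion in arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Cartan and Schouten, a Riemannian manifold carrying a flat
metric connection with skew torsion is locally a product of a Lie group and
round $7$-spheres. For indefinite metrics, a classification was known under
Wolf's reductivity hypothesis and in Lorentzian signature. We remove both
restrictions. A $3$-form $T$ occurs as the torsion at a point if and only if
its $4$-form $\sigma_T$ satisfies $\sigma_T(x,y,T(x,y),-)=0$, and the
complete, simply connected spaces correspond bijectively to metric Malcev
algebras. We then sort the solutions by the kernel of $\sigma_T$. If it is
trivial, the space is a product of $7$-spheres over Frobenius algebras.
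The Cartan--Schouten list remains valid in index two. It fails in index three,
where we find all further spaces. Finally, in every signature, a compact space
with a global parallel frame is a quotient of a product of a Lie group and
round $7$-spheres.
\end{abstract}
\maketitle

\section{Introduction and summary}

In 1926, Cartan and Schouten determined the Riemannian manifolds admitting an
absolute parallelism that preserves the metric and has the same geodesics
\cite{CS}. In modern terms, these are the manifolds with a flat metric
connection whose torsion is a $3$-form. Equivalently, they have local
orthonormal frames of Killing fields \cite{DN}. Locally, each of them is a
product of a Lie group with a bi-invariant metric and copies of the sphere
$S^7$, parallelized by the octonions.

The subject of this paper is the same question for indefinite metrics. Wolf
took it up in 1972 \cite{Wo}. He proved that the metric is always locally
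symmetric, and he classified the parallelisms of \emph{reductive type}. This
hypothesis is automatic for definite metrics, and under it the only new factors
that are not groups are the quadric $S^{3,4}$ and the complex $7$-sphere.
Cahen and Parker removed the hypothesis in Lorentzian signature \cite{CP}.
If the torsion is closed, the space is locally a Lie group in any signature.
We refer to \cite{FO} for this fact, for a summary of the earlier results and
for their use in supergravity, and to \cite{RZ} for the quadrics. As far as we
know, the general problem has remained open as soon as the \emph{index}
$\min(p,q)$ of the signature $(p,q)$ is at least two. One obstacle is that
there is no list of indefinite symmetric spaces through which one could go.

We avoid such a list by using the method with which Agricola, Ferreira and
Friedrich classified Riemannian naturally reductive spaces of small dimension
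\cite{AFF}. They start from a parallel torsion form $T$, distinguish cases by
the degeneracy of an associated $4$-form $\sigma_T$, and recover the space from
the Bianchi identity and the Nomizu construction. The torsion of a flat
connection need not be parallel. However, as Agricola and Friedrich observed in
their proof of the Riemannian theorem \cite{AF}, it is parallel for the
connection with torsion $T/3$. The curvature of this second connection is
quadratic in $T$ and has to annihilate $T$. We show that this requirement
reduces to the cubic equation
\begin{equation}\label{eq.main}
\sigma_T(x,y,T(x,y),-)\ =\ 0\quad\text{for all }x,y,
\end{equation}
and that there is no other obstruction.

The paper is arranged as follows. After collecting the necessary identities,
we prove that each solution of \eqref{eq.main} is the torsion of exactly one
complete, simply connected space (Theorem \ref{thm.main}). The equation says
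that $T$ is the product of a Malcev algebra. The solutions with $\sigma_T=0$
give Lie groups. At the other extreme, a splitting theorem identifies the
spaces with $\ker\sigma_T=0$: they are products of unit spheres in octonion
algebras with coefficients in a Frobenius algebra (Theorem \ref{thm.split}).
The tangent bundle of $S^7$ is an example.

We then derive the full list in index at most three
(Theorem \ref{thm.index}). In index two, only Lie groups and round spheres
occur. In index three one has to add $S^{3,4}$ and one infinite family, which
starts in dimension ten. Its members have no spherical factor and are not
locally isometric to Lie groups with bi-invariant metrics.

For compact manifolds with a global parallel frame, the answer does not depend
on the signature. They are exactly the quotients
$\Gamma\backslash(G\times S^7\times\dots\times S^7)$ by uniform lattices
$\Gamma\subset G\times\{\pm1\}^k$ (Theorem \ref{thm.compact}).

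The last section constructs the spaces that occur. It includes compact
nilmanifolds of index four which show that the global frame cannot be dispensed
with. For the remaining spaces of index at least four, our classification is
the algebraic one of Theorems \ref{thm.main} and \ref{thm.split}, and we do not
turn it into a list. Such a list would contain a classification of all metric
Lie algebras and, by Section \ref{sec.nil}, of all $4$-forms.

On the algebraic side we rely on the structure theory of Malcev algebras, which
is recalled in Appendix \ref{app.malcev}. It is classical that a Malcev algebra
gives rise to a reductive pair \cite{Ya} and to a symmetric space \cite{Lo},
and the existence part of Theorem \ref{thm.main} is close to these
constructions. The use of isotropic ideals is borrowed from the theory of
metric Lie algebras \cite{MR,KO}.

\section{Flat metric connections with skew torsion}

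Let $(M,g)$ be a connected pseudo-Riemannian manifold with a $3$-form $T$. We
also regard $T$ as a vector-valued $2$-form, $g(T(X,Y),Z)=T(X,Y,Z)$. The metric
connections with torsion $T$ and $T/3$ are
\[
\nabla_XY=\nabla^g_XY+\tfrac12T(X,Y),\qquad
\bar\nabla_XY=\nabla^g_XY+\tfrac16T(X,Y).
\]
They have the same geodesics as $\nabla^g$. We write $\kr$, $\bar\kr$ and
$\kr^g$ for the three curvatures.

\begin{dfn}
We call $(M,g,T)$ a \emph{Cartan--Schouten space} if $\nabla$ is flat. It is
\emph{parallelized} if there is a global $\nabla$-parallel frame.
Isomorphisms are isometries preserving $T$.
\end{dfn}

A $\nabla$-parallel frame consists of Killing fields with constant scalar
products. Conversely, for the fields of any such frame, $g(\nabla^g_XY,Z)$ is
skew in $X,Z$ and in $Y,Z$. The connection that makes the frame parallel is
therefore flat and metric with skew torsion $T(X,Y)=-[X,Y]$. Multiplying $g$
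and the $3$-form $T$ by the same non-zero constant, of either sign, does not
change $\nabla$. We call this \emph{rescaling}.

A \emph{metric algebra} is a finite-dimensional vector space $V$ with a
non-degenerate scalar product and a $3$-form $T$. Its anticommutative product is
defined by $\ip{xy,z}=T(x,y,z)$, and the operators $A_x:y\mapsto xy$ are skew.
Put $J(x,y,z)=(xy)z+(yz)x+(zx)y$. The $4$-form of $T$ is
\[
\sigma_T(x,y,z,w)\ =\ \cyc{x,y,z}\ip{xy,zw}\ =\ \ip{J(x,y,z),w},
\]
where $\mathfrak S$ denotes the cyclic sum. We need the skew operators
\[
S_{x,y}=J(x,y,-)=A_{xy}-[A_x,A_y],\qquad
D_{x,y}=A_{xy}+[A_x,A_y]=2A_{xy}-S_{x,y}.
\]
The last expression shows that
\begin{equation}\label{eq.D}
\ip{D_{x,y}z,w}=\ip{D_{z,w}x,y},\qquad \cyc{x,y,z}D_{x,y}z=-J(x,y,z).
\end{equation}
An element $B\in\so(V)$ acts on $T$ by
$(B\cdot T)(u,v,w)=-\cyc{u,v,w}\ip{Bu,vw}$, and $B\cdot T=0$ means that $B$ is
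a derivation. In particular,
\begin{align}
A_x\cdot T&=-x\hk\sigma_T,\label{eq.AT}\\
-(D_{x,y}\cdot T)(u,v,w)&=2\sigma_T(xy,u,v,w)+\cyc{u,v,w}\sigma_T(vw,x,y,u).
\label{eq.DT}
\end{align}
Each tangent space of $(M,g,T)$ is a metric algebra. The next proposition
adapts the formulas of \cite{AF}; local symmetry is proved in \cite{Wo}.

\begin{prop}\label{prop.flat}
The connection $\nabla$ is flat if and only if
\[
\bar\nabla T=0\quad\text{and}\quad\bar\kr(X,Y)=-\tfrac19D_{X,Y}.
\]
In this case $g$ is locally symmetric, and
\begin{equation}\label{eq.flat}
\nabla_XT=-\tfrac13X\hk\sigma_T,\qquad \kr^g(Y,X)X=-\tfrac14A_X^2Y.
\end{equation}
\end{prop}

\begin{proof}
Let $\nabla$ be flat and put $B(X,Y,Z,W)=(\nabla_XT)(Y,Z,W)$. The first Bianchi
identity reads $\cyc{X,Y,Z}B(X,Y,Z,W)=-\sigma_T(X,Y,Z,W)$. Since $B$ is skew in
its last three arguments, $\cyc{X,Y,Z}B(X,Y,Z,W)-B(W,X,Y,Z)$ is a $4$-form.
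Hence $B$ is a $4$-form, and $3B=-\sigma_T$. Now
$\bar\nabla=\nabla-\frac13A$ and \eqref{eq.AT} give $\bar\nabla T=0$.

Whenever $\bar\nabla T=0$, the connection $\bar\nabla+tA$ has curvature
\[
\bar\kr(X,Y)+\tfrac t3A_{T(X,Y)}+t^2[A_X,A_Y].
\]
The value $t=\frac13$ proves the equivalence. In the flat case, $t=-\frac16$
yields $\kr^g(X,Y)=-\frac16A_{T(X,Y)}-\frac1{12}[A_X,A_Y]$ and thus the second
formula in \eqref{eq.flat}. Finally, $\nabla^g_XT=\frac16X\hk\sigma_T$ shows
that $A_{\dot\gamma}$ is $\nabla^g$-parallel along every geodesic $\gamma$. So
$(\nabla^g_X\kr^g)(Y,X)X=0$ for all $X,Y$, which is the classical criterion for
$\nabla^g\kr^g=0$.
\end{proof}

The following algebraic equivalences are essentially due to Sagle
\cite{Sa61,Sa65}. With the $4$-form at hand they have a short proof, valid over
$\R$ and $\C$.

\begin{prop}\label{prop.malcev}
For a metric algebra $V$, the following are equivalent:
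\begin{enumerate}
\item $\sigma_T(x,y,xy,-)=0$ for all $x,y$;
\item $D_{x,y}\cdot T=0$ for all $x,y$;
\item $V$ is a Malcev algebra, that is, $J(x,y,xz)=J(x,y,z)x$ for all $x,y,z$.
\end{enumerate}
\end{prop}

\begin{proof}
Putting $z=y$ in (3) gives (1). For $u=x$ and $v=y$, the right-hand side of
\eqref{eq.DT} is $3\sigma_T(xy,x,y,w)$, so (2) also implies (1).

Assume (1). Polarization in $y$ shows that $\sigma_T(x,y,xz,w)$ is skew in
$y,z$. It is skew in $y,w$ too, hence also in $z,w$. Thus
\[
\sigma_T(x,y,xz,w)=\sigma_T(x,y,z,xw)=\ip{J(x,y,z)x,w},
\]
which is (3). To prove (2), fix $x_1,\dots,x_5$ and put
$p_{ij}=\sigma_T(x_ix_j,x_k,x_l,x_m)$, where $(i,j,k,l,m)$ is an even
permutation. Then $p_{ij}=p_{ji}$, and the right-hand side of \eqref{eq.DT} at
$(x,y,u,v,w)=(x_1,\dots,x_5)$ is
\[
P=2p_{12}+p_{34}+p_{45}+p_{35}.
\]
The full polarization of (1) is $p_{13}+p_{24}=p_{14}+p_{23}$. Permuting the
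vectors, we see that $p_{ij}+p_{kl}$ depends only on the four-element set
$\{i,j,k,l\}$. Therefore
\[
\sum_{i<j}p_{ij}=p_{12}+p_{34}+p_{45}+p_{35}
+(p_{13}+p_{24})+(p_{14}+p_{25})+(p_{15}+p_{23})=2P.
\]
The sum on the left is a multiple of the alternation of
$T(x_1x_2,x_3,x_4x_5)$. This expression changes sign under the even permutation
$(14)(25)$, so its alternation vanishes. Hence $P=0$.
\end{proof}

We shall often use (3) in the operator form
\begin{equation}\label{eq.anti}
S_{x,y}A_x+A_xS_{x,y}=0.
\end{equation}

\section{The torsion form as a complete invariant}

\begin{thm}[classification in arbitrary signature]\label{thm.main}
\leavevmode
\begin{enumerate}
\item The tangent spaces of a Cartan--Schouten space are mutually isomorphic
metric Malcev algebras.
\item Every real metric Malcev algebra $V$ is the tangent algebra of a complete,
simply connected Cartan--Schouten space $M(V)$.
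\item A Cartan--Schouten space with tangent algebra $V$ is locally isomorphic to
$M(V)$. If it is complete and simply connected, it is isomorphic to $M(V)$.
\end{enumerate}
Thus the complete, simply connected Cartan--Schouten spaces of signature $(p,q)$
correspond bijectively to the $\mathrm O(p,q)$-orbits of solutions of
\eqref{eq.main}.
\end{thm}

\begin{proof}
(1) Since $\bar\nabla T=0$, parallel transport for $\bar\nabla$ identifies the
tangent algebras, and $\bar\kr(X,Y)\cdot T=0$. By Proposition \ref{prop.flat},
this is condition (2) of Proposition \ref{prop.malcev}.

(2) Let $\h\subset\so(V)$ be the isotropy algebra of $T$, and put
$\bar T=\frac13T$ and $\bar\kr=-\frac19D$. The map $\bar\kr$ is
$\h$-equivariant, and it takes values in $\h$ by Proposition
\ref{prop.malcev}. By \eqref{eq.D} it is pair symmetric and satisfies
\[
\cyc{x,y,z}\bar\kr(x,y)z=\tfrac19J(x,y,z)=\cyc{x,y,z}\bar T(\bar T(x,y),z).
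\]
The Nomizu construction (Appendix \ref{app.nomizu}) yields a manifold $U$ with a
metric connection whose torsion and curvature are parallel and equal to
$\bar T$ and $\bar\kr$ at a point $o$. By Proposition \ref{prop.flat}, $U$ is a
Cartan--Schouten space with tangent algebra $V$.

The metric of $U$ is locally symmetric. After shrinking $U$, we may assume that
it is a connected open subset of a simply connected symmetric space $M$ and that
it has a $\nabla$-parallel frame. A Killing field $K$ on $U$ is determined by
$K_o$ and by the skew operator $(\nabla^gK)_o$, which annihilates $\kr^g_o$.
Every such pair comes from a Killing field of $M$. So the frame extends to a
family of Killing fields on $M$. Their scalar products are analytic and constant
on $U$, hence constant. They make the complete manifold $M$ a Cartan--Schouten
space.

(3) The torsion and the curvature of $\bar\nabla$ are $\bar\nabla$-parallel, and
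an isomorphism of tangent algebras preserves both. By
\cite[Ch.~VI, Thms.~7.4 and 7.8]{KN}, it is the differential of a local
$\bar\nabla$-affine isomorphism, and of a global one if both manifolds are
complete and simply connected. This map preserves the parallel tensors $g$
and $T$.
\end{proof}

If $\sigma_T=0$, then $[x,y]=-xy$ is a Lie bracket, and the left-invariant
fields of the corresponding group form a Killing frame with torsion $T$. This
recovers the known description of the most degenerate case.

\begin{cor}[vanishing of $\sigma_T$]\label{cor.lie}
If $\sigma_T=0$, then $M(V)$ is a simply connected Lie group with a bi-invariant
metric, parallelized by its left-invariant vector fields.
\end{cor}

\begin{NB}
Albuquerque and Benayadi gave an inductive construction of metric Malcev
algebras by double extensions \cite{AB}. By Theorem \ref{thm.main}, it produces
all complete, simply connected Cartan--Schouten spaces. We shall not need it.
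\end{NB}

\section{Splitting properties}

From now on $V$ is a metric Malcev algebra. If $K$ is an ideal, then so is
$K^\perp$, and $KK^\perp=0$. If $K$ is non-degenerate, Theorem \ref{thm.main}
gives $M(V)=M(K)\times M(K^\perp)$. We call $V$ \emph{indecomposable} if $0$ and
$V$ are its only non-degenerate ideals. The kernel
\[
N=\ker\sigma_T=\{x\in V: x\hk\sigma_T=0\}
\]
is an ideal, because the right-hand side of \eqref{eq.DT} vanishes. Its
orthogonal space $N^\perp$ is spanned by the values of $J$.

\begin{dfn}
A \emph{Frobenius algebra} is a finite-dimensional commutative, associative,
unital algebra $F$ with a linear form $\lambda$ such that $\lambda(ab)$ is
non-degenerate. Let $\OO$ and $\OO'$ be the real octonions and split octonions.
Let $\s$ be $\im\OO$, $\im\OO'$ or, over $\C$, their complexification, with the
commutator as product and the standard scalar product. Then $\s\ox F$ is a
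metric Malcev algebra with
\[
(x\ox a)(y\ox b)=xy\ox ab,\qquad\ip{x\ox a,y\ox b}=\ip{x,y}\lambda(ab).
\]
For real $F$, we write $S(\OO,F)=M(\im\OO\ox F)$ and
$S(\OO',F)=M(\im\OO'\ox F)$. These spaces are described in Section
\ref{sec.spheres}.
\end{dfn}

The next lemma is a metric version of the factorization theorem of L\'opez
Sol\'{\i}s \cite{LS}. We use that the derivation algebra $\g_2$ of $\s$ is
simple and acts absolutely irreducibly, and that the product is, up to a factor,
the only $\g_2$-equivariant map $\s\ox\s\to\s$. By irreducibility, the values of
$J$ span $\s$.

\begin{lem}\label{lem.split}
Let $V$ be a metric Malcev algebra over $\R$ or $\C$ that contains one of these
$7$-dimensional algebras $\s$ as a subalgebra. Then $U=\s V$ is a non-degenerate
ideal, and $U\cong\s\ox F$ for a Frobenius algebra $F$.
\end{lem}

\begin{proof}
By Theorem \ref{thm.facts}(4), $V=C\oplus U$, where $\s C=0$ and $U=\s\ox F$ as
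an $\s$-module, with $F=\mathrm{Hom}_\s(\s,V)$. The sum is orthogonal because
the $A_x$ are skew. For $x,y\in\s$, the derivations $D_{x,y}$ vanish on $C$ and
act on $U$ through the first factor. They span a non-zero ideal of $\g_2$, hence
all of $\g_2$.

Let $c\in C$. The operator $A_c$ commutes with $\g_2$. So it preserves $C$ and
acts on $U$ through the second factor. It therefore commutes with $A_u$ for
$u\in\s$, and $S_{c,u}=0$. In other words, $\sigma_T$ vanishes whenever one
argument lies in $C$ and another in $\s$. Now take $x=c$ and $u,v\in\s$ in
\eqref{eq.DT}. The three terms of the cyclic sum vanish, so
$\sigma_T(cy,u,v,w)=0$ for all $y,w\in V$. The vectors $J(u,v,w)$ span $U$,
hence $cy\in U^\perp=C$. Thus $C$ and $U$ are ideals.

By $\g_2$-equivariance, the product of $U$ has the form
$(x\ox a)(y\ox b)=xy\ox ab$ for a commutative product on $F$. The inclusion
$\s\subset V$ is a unit $1\in F$. If $L_a$ denotes multiplication by $a$, then
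$D_{x\ox1,y\ox a}=D_{x,y}\ox L_a$ on $U$. So $B\ox L_a$ is a derivation of $U$
for every $B\in\g_2$. Choose a non-null $v\in\s$ and $0\neq B\in\g_2$ with
$Bv=0$. The image of $B$ lies in $v^\perp$, where $A_v$ is injective. Hence
$B(uv)=(Bu)v\neq0$ for some $u\in\s$. Applying $B\ox L_a$ to $(u\ox b)(v\ox d)$
gives $a(bd)=(ab)d$, so $F$ is associative.

The scalar product of $U$ is $\g_2$-invariant, hence of the form
$\ip{x,y}\beta(a,b)$. Since $T$ is a $3$-form, $\beta(ab,d)=\beta(a,bd)$. Thus
$\beta(a,b)=\lambda(ab)$ with $\lambda=\beta(1,-)$.
\end{proof}

\begin{thm}\label{thm.split}
Every complete, simply connected Cartan--Schouten space is a product
\[
S(\OO,F)\times S(\OO',F')\times M(V_0),
\]
where $F,F'$ are real Frobenius algebras and the Levi factor of $V_0$ is a Lie
algebra. Any of the factors may be absent. The kernel of $\sigma_T$ is contained
in $V_0$, and it is zero if and only if $V_0=0$.
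\end{thm}

\begin{proof}
If the Levi factor of $V$ is not a Lie algebra, then by Theorem \ref{thm.facts}
$V$ contains $\im\OO$, $\im\OO'$ or $\im\OO\ox\C$. In the first two cases,
Lemma \ref{lem.split} splits off a factor of the required kind.

In the third case, $V_\C$ contains two complex conjugate $7$-dimensional simple
subalgebras with $\s_1\s_2=0$. Put $U_j=\s_jV_\C$. The ideal $U_1^\perp$
contains $\s_2$ and hence $U_2$. So the real points of $U_1\oplus U_2$ form a
non-degenerate ideal of $V$. As a real algebra it is isomorphic to
$U_1\cong\im\OO\ox_\R F$, where $(F,\lambda)$ is a complex Frobenius algebra.
Its scalar product is given by the real linear form
$2\operatorname{Re}\lambda$. Induction on the dimension now gives the
decomposition, since direct sums of Frobenius algebras are Frobenius algebras.

The values of $J$ span $\s\ox F$, so $N\subset V_0$. If $V_0\neq0$, the values
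of $J$ on $V_0$ lie both in its radical and in $V_0V_0$. One of these subspaces
is proper, and therefore $N\neq0$.
\end{proof}

An indecomposable $V$ thus belongs to one of the following cases.
\[
\begin{array}{|l|l|l|}\hline
\text{Case A}&\sigma_T=0&V\text{ is a Lie algebra}\\ \hline
\text{Case B}&\ker\sigma_T=0&V=\im\OO\ox F\text{ or }\im\OO'\ox F,\
F\text{ local}\\ \hline
\text{Case C.1}&0\neq\ker\sigma_T\neq V&V\text{ is solvable}\\ \hline
\text{Case C.2}&0\neq\ker\sigma_T\neq V&
\text{the Levi factor is a non-zero Lie algebra}\\ \hline
\end{array}
\]

\section{The classification in index at most $3$}

Recall that the index is the largest dimension of an isotropic subspace.
Case A is settled by Corollary \ref{cor.lie}. In case B, suppose that
$F\neq\R$. Then $F=\C$, or $F$ has a non-zero element with square zero. Either
way there is $a\neq0$ with $\lambda(a^2)=0$, and $\s\ox a$ is isotropic of
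dimension seven. We obtain:

\begin{prop}[case B]\label{prop.B}
If $V$ belongs to case B and has index at most six, then $M(V)$ is, up to
rescaling, the sphere $S^7\subset\OO$ or the quadric $S^{3,4}\subset\OO'$.
\end{prop}

For case C.1, we first examine the non-zero $4$-forms with the largest possible
kernel.

\begin{lem}\label{lem.dec}
If $\sigma_T\neq0$ is a wedge product of four $1$-forms, then $N^\perp$ is a
$4$-dimensional isotropic subspace.
\end{lem}

\begin{proof}
The form $\sigma_T$ descends to a volume form on the $4$-dimensional algebra
$\bar V=V/N$. There \eqref{eq.main} says that $x\wedge y\wedge xy=0$. For
$x\neq0$, multiplication by $x$ thus preserves every line of $\bar V/\R x$, so
it acts there as a scalar $\phi(x)$. This scalar is one third of the trace, so
$\phi$ is linear. It follows that $xy=\phi(x)y-\phi(y)x$ in $\bar V$. This
product satisfies the Jacobi identity. Hence all values of $J$ lie in $N$, that
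is, $N^\perp\subset N$.
\end{proof}

\begin{thm}[case C.1 -- non-existence]\label{thm.C1}
A solvable metric Malcev algebra of index at most three has $\sigma_T=0$.
\end{thm}

\begin{proof}
Let $\ii$ be maximal among the isotropic ideals of $V$. The $A_x$ induce skew
operators on the non-degenerate space $W=\ii^\perp/\ii$. If $W'\subset W$ is
invariant, then $W'\cap W'^\perp$ is invariant and isotropic, hence zero by
maximality. So $W$ is completely reducible, and so is $W_\C$. By Theorem
\ref{thm.facts}(3), $W_\C$ is a sum of common eigenlines.

On an eigenline where $A_x$ acts by $\alpha(x)$, the operator $S_{x,y}$ acts by
$\alpha(xy)$. Equation \eqref{eq.anti} gives $\alpha(x)\alpha(xy)=0$ for all
$x,y$. One of the two polynomial factors vanishes identically, so
$\alpha(xy)=0$ in any case. Thus $S_{x,y}\,\ii^\perp\subset\ii$. This means that
$\sigma_T$ vanishes whenever two arguments lie in $\ii^\perp$.

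The codimension of $\ii^\perp$ is $\dim\ii\leq3$. If it is at most two, then
$\sigma_T=0$. If it is three, then $\sigma_T$ is the wedge product of a volume
form of $V/\ii^\perp$ with a $1$-form. By Lemma \ref{lem.dec} and the bound on
the index, $\sigma_T=0$ again.
\end{proof}

Now let $V$ be indecomposable of index at most three and in case C.2. Write
$V=\s\oplus\rad$, where $\rad$ is the radical and $\s\neq0$ is a semisimple Lie
algebra.

We claim that $\rad^\perp\subset\rad$. Under the operators $A_x$, the ideal
$\rad^\perp$ is dual to $V/\rad$ and hence completely reducible. So
$\rad^\perp=(\rad^\perp\cap\rad)\oplus K$ for an ideal $K$. This ideal embeds
as an ideal in $V/\rad$, so it is a semisimple Lie algebra, and its abelian
ideal $K\cap K^\perp$ is zero. As $V$ is indecomposable and not a Lie algebra,
$K=0$.

Thus $\rad^\perp\cong\s^*$ is isotropic, which forces $\dim\s=3$. The subspace
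$\s\oplus\s^*$ has signature $(3,3)$. Its orthogonal complement $E$ is
$\s$-invariant and definite, and after rescaling we may assume that $E$ is
Euclidean. We have $\rad=E\oplus\s^*$. A definite metric algebra is the sum of
its annihilator and its square, so its square is perfect. Applied to the
solvable algebra $\rad/\rad^\perp$, this shows $EE\subset\s^*$. With
$\rho_x=A_x|_E$, the only components of $T$ on
\[
V=\s\oplus E\oplus\s^*
\]
are therefore
\begin{equation}\label{eq.normal}
T(x,y,z)=\ip{xy,z},\qquad T(x,y,\xi)=\xi(xy),\qquad T(x,u,v)=\ip{\rho_xu,v},
\end{equation}
where $x,y,z\in\s$, $u,v\in E$ and $\xi\in\s^*$. On $\s$, the scalar product is
a multiple of the Killing form. If we give $\s,E,\s^*$ the degrees $0,1,2$, the
product is graded and the scalar product lives in total degrees $0$ and $2$.
By the Jacobi identity of $\s$, the only component of $\sigma_T$ is
\begin{equation}\label{eq.sigma}
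\sigma_T(x,y,u,v)=\ip{(\rho_{xy}-[\rho_x,\rho_y])u,v}.
\end{equation}

It remains to find $\rho$. This could be deduced from \cite{Ca}, but a direct
argument is short. The product $\Lambda^2\s\to\s$ is bijective, so we may define
$\delta:\s\to\so(E)$ by
\[
2\delta_{xy}=D_{x,y}|_E=\rho_{xy}+[\rho_x,\rho_y].
\]
The derivation $D_{x,y}$ acts on $\s$ as $2A_{xy}$. It follows that
\[
[\delta_x,\rho_y]=\rho_{xy},\qquad[\delta_x,\delta_y]=\delta_{xy},\qquad
[\rho_x,\rho_y]=2\delta_{xy}-\rho_{xy}.
\]
Consequently $\kappa=\frac13(\delta-\rho)$ and $\mu=\frac13(2\delta+\rho)$ are
commuting representations of the Lie algebra $\s$, with
\[
\rho=\mu-2\kappa,\qquad S_{x,y}|_E=-6\kappa_{xy}.
\]
Since $\sigma_T\neq0$, the orthogonal representation $\kappa$ is non-zero. Hence
$\s$ is compact, and we identify it with $(\im\HH,\times)$. Equation
\eqref{eq.anti} becomes
\[
\mu_x\kappa_z=\kappa_x\kappa_z+\kappa_z\kappa_x
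\quad\text{whenever }x\perp z\text{ in }\im\HH.
\]
Taking the commutator with $\mu_y$ gives $\mu_{y\times x}\kappa_z=0$. For fixed
$z$, the vectors $y\times x$ with $x\perp z$ span $\s$. So $\mu_w\kappa_z=0$ for
all $w,z$, and $\kappa_x,\kappa_z$ anticommute for $x\perp z$.

Let $E_0$ be the common kernel of the $\kappa_z$, and let $E_1$ be the sum of
their images. Then $E=E_0\oplus E_1$ orthogonally, with $\rho=\mu$ on $E_0$ and
$\rho=-2\kappa$ on $E_1$. For the standard basis $e_1,e_2,e_3$ of $\im\HH$, the
operators $I_a=2\kappa_{e_a}$ satisfy $I_1I_2=I_3=-I_2I_1$ and the cyclic
permutations of these relations. Hence they all have the image $E_1$. From
$I_1^2I_2=-I_2$ and its analogues we get $I_a^2=-1$ on $E_1$. So $E_1=\HH^k$
with $k\geq1$. Finally, a non-zero vector of $E_0$ annihilated by $\mu$ would
span a non-degenerate ideal, so there is none.

\begin{dfn}\label{dfn.Q}
Let $k\geq1$ and $c\in\R$. Let $\mu$ be an orthogonal representation of
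$\s=(\im\HH,\times)$ on a Euclidean space $E_0$, possibly zero, without trivial
summands. On $E=\HH^k\oplus E_0$, let $\rho_x$ be left multiplication by $-x$ on
$\HH^k$ and $\mu_x$ on $E_0$. We denote by $V(k,\mu,c)$ the space
$\s\oplus E\oplus\s^*$ with the quadratic form $c|x|^2+|u|^2+2\xi(x)$ and the
$3$-form \eqref{eq.normal}.
\end{dfn}

In Section \ref{sec.Q} we check that each $V(k,\mu,c)$ satisfies
\eqref{eq.main}. We write $Q(k,\mu,c)$ for the corresponding complete, simply
connected space. The discussion above proves:

\begin{thm}[case C.2 -- classification]\label{thm.C2}
If $V$ belongs to case C.2 and has index at most three, then, up to rescaling,
$M(V)$ is one of the spaces $Q(k,\mu,c)$. Its index is exactly three.
\end{thm}

Every $V$ is an orthogonal sum of indecomposable ideals, and their indices add
up to at most the index of $V$. The four cases together give:

\begin{thm}[index at most three -- classification]\label{thm.index}
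Up to rescaling of the factors, a complete, simply connected Cartan--Schouten
space of index at most three is a product of
\begin{enumerate}
\item a Lie group with a bi-invariant metric,
\item a number of round spheres $S^7$,
\item at most one further factor, which is $S^{3,4}$ or a space $Q(k,\mu,c)$.
\end{enumerate}
If the index is at most two, there is no factor of the third kind.
\end{thm}

\begin{NB}
In index zero and one, these are the lists of \cite{CS} and \cite{CP}. For the
metric Lie algebras of index at most three, see \cite{KO}. The theorem covers
all signatures in dimension $n\leq7$. So for $n\leq6$ only Lie groups occur, and
for $n=7$ the only other spaces are $S^7$ and $S^{3,4}$.
\end{NB}

\section{The classification of compact parallelized spaces}

Let $G$ be a simply connected Lie group with a bi-invariant metric. The group
$G\times\{\pm1\}^k$ acts freely and properly on $G\times(S^7)^k$ by left
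translations and antipodal maps, and it preserves every parallel vector field
(see Section \ref{sec.spheres}). Each of its uniform lattices therefore gives a
compact parallelized space. There are no others.

\begin{thm}\label{thm.compact}
A compact parallelized Cartan--Schouten space of arbitrary signature is
isomorphic to $\Gamma\backslash(G\times(S^7)^k)$. Here $G$ is a simply connected
Lie group with a bi-invariant metric, each sphere carries a non-zero multiple of
the round metric, and $\Gamma$ is a uniform lattice in $G\times\{\pm1\}^k$.
\end{thm}

\begin{proof}
The geodesics are the integral curves of the parallel vector fields, so $M$ is
complete. The parallel frame identifies all tangent spaces with $V=T_oM$, and
the torsion becomes a bounded function $M\to\Lambda^3V^*$. Let $T(t)$ be its
value along the geodesic from $o$ with velocity $x$. By \eqref{eq.flat},
$\dot T=-\frac13x\hk\sigma_{T(t)}$. Hence $x\hk T(t)$ is constant, and
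\eqref{eq.AT} gives the linear equation $\dot T=\frac13A_x\cdot T$. Thus
\[
T(t)=\exp(\tfrac t3A_x)\cdot T(0).
\]
Suppose that $A_x$ is nilpotent on $V/N$. Then it is nilpotent on
$\Lambda^3(V/N)^*$, and this space contains $A_x\cdot T(0)=-x\hk\sigma_T$. So
$T(t)$ is a bounded polynomial, hence constant, and $x\in N$. We have shown:
\begin{equation}\label{eq.nil}
\text{no non-zero element of $V/N$ acts nilpotently on $V/N$.}
\end{equation}

Decompose $V$ as in Theorem \ref{thm.split}, and recall that $N\subset V_0$. An
imaginary octonion $x$ satisfies $A_x^3=-4\ip{x,x}A_x$, in the split and complex
cases as well. Null vectors therefore act nilpotently, and \eqref{eq.nil}
excludes the summands $\im\OO'\ox F'$ and $\im\OO\ox\C$. It also excludes
non-zero nilpotent elements of $F$. Hence $F=\R^k$.

Let $\rad$ be the radical of $V_0$ and suppose that its image $K_0$ in $V/N$ is
non-zero. Put $K_{j+1}=K_jK_j$, and take $x\neq0$ in the last non-zero term of
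this series. Multiplication by $x$ maps $V/N$ into $K_0$ and each $K_j$ into
$K_{j+1}$, contrary to \eqref{eq.nil}. So $\rad\subset N$. As the Levi factor of
$V_0$ is a Lie algebra, $\sigma_T$ vanishes on $V_0$. By Theorem
\ref{thm.main}, the universal cover of $M$ is $G\times(S^7)^k$.

A deck transformation $f$ commutes with the flows of all parallel fields. Left
multiplications by imaginary octonions generate $\so(8)$. These flows therefore
generate the transitive group consisting of the right translations of $G$ and
of $\SO(8)^k$. The point $f(e,1,\dots,1)$ is fixed by the stabilizer
$\SO(7)^k$, so it has the form $(a,\pm1,\dots,\pm1)$. By transitivity, $f$ is
the corresponding element of $G\times\{\pm1\}^k$. The deck group is discrete,
and it is cocompact because $M$ is compact.
\end{proof}

\section{Explicit realisation of the spaces}

\subsection{The spheres over Frobenius algebras}\label{sec.spheres}
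Extend the multiplication and the scalar product of $\OO$ in an $F$-bilinear way
to $\OO\ox F$, and denote them by $p\cdot q$ and $\ip{p,q}_F$. The set
\[
\Sigma=\{q\in\OO\ox F:\ \ip{q,q}_F=1\}
\]
is a submanifold of dimension $7\dim F$, because $v\mapsto\ip{q,v}_F$ is
surjective for $q\in\Sigma$. Equip it with $g=\lambda\circ\ip{-,-}_F$. For
$x\in\im\OO\ox F$, the linear vector field $K_x(q)=x\cdot q$ is skew with
respect to $\ip{-,-}_F$. So it is tangent to $\Sigma$ and complete, and it
preserves $g$. The identity
\[
\ip{x\cdot q,y\cdot q}_F=\ip{x,y}_F\ip{q,q}_F
\]
shows that the $K_x$ have constant scalar products, that they span the tangent
spaces, and that $g$ is non-degenerate. The torsion at $q=1$ is
$-[K_x,K_y](1)=x\cdot y-y\cdot x$. Hence $S(\OO,F)$ is the universal cover of
the component of $1$ in $\Sigma$. The same construction works for $\OO'$.

For $F=\R$ and $F=\C$ we get the three quadrics of \cite{Wo}. For
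$F=\R[t]/(t^{r+1})$ we get the manifold of $r$-jets of curves in $S^7$. The case
$r=1$ is the tangent bundle of $S^7$, with a metric of signature $(7,7)$.

\subsection{The spaces $Q(k,\mu,c)$}\label{sec.Q}
We verify \eqref{eq.main} for the algebra of Definition \ref{dfn.Q}. Let $(a,b)$
be the Euclidean scalar product of $\im\HH$. On $\HH^k$ we have
\begin{equation}\label{eq.cliff}
\rho_a\rho_b=-(a,b)-\rho_{a\times b}.
\end{equation}
Formula \eqref{eq.sigma} depends only on \eqref{eq.normal}. It shows that
$E_0\oplus\s^*\subset\ker\sigma_T$ and that
$\sigma_T(x,y,u,v)=3\ip{\rho_{x\times y}u,v}$ for $u,v\in\HH^k$.

Let $X,Y\in V$ have the components $x,y$ in $\s$ and $u,v$ in $\HH^k$. The
corresponding components of $XY$ are $z=x\times y$ and $m=\rho_xv-\rho_yu$.
For $w\in\HH^k$, equation \eqref{eq.cliff} gives
\[
\tfrac13\sigma_T(X,Y,XY,w)=\ip{\rho_zm+\rho_{y\times z}u+\rho_{z\times x}v,w}=0.
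\]
For $t\in\s$ we find
\begin{align*}
\tfrac13\sigma_T(X,Y,XY,t)
&=\ip{\rho_{z\times t}u,v}-\ip{\rho_{y\times t}u,m}+\ip{\rho_{x\times t}v,m}\\
&=\ip{(\rho_{z\times t}+\rho_x\rho_{y\times t}+\rho_{x\times t}\rho_y)u,v}.
\end{align*}
Expand the last operator by \eqref{eq.cliff}. The scalar terms cancel, and the
rest is $\rho$ applied to $\cyc{x,y,t}(x\times y)\times t=0$. This proves
\eqref{eq.main}.

The underlying metrics do not appear in the earlier lists either.

\begin{prop}
The Ricci endomorphism of $Q(k,\mu,c)$ has square zero, and the space is not
locally isometric to a Lie group with a bi-invariant metric.
\end{prop}

\begin{proof}
Let $x$ be the $\s$-component of $X$. By the grading, $A_X$ and $A_x$ have the
same characteristic polynomial. So the Ricci form $-\frac14\tr A_X^2$ is a
positive multiple of $|x|^2$. The Ricci endomorphism has kernel
$\rad=E\oplus\s^*$ and image $\rad^\perp\subset\rad$, which is the first claim.

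Suppose that the second claim fails. By \eqref{eq.flat}, there is then a Lie
bracket on $V$ with $(\mathrm{ad}\,X)^2=A_X^2$ for all $X$. Its Killing form has
kernel $\rad$, so $\rad$ is a solvable ideal. The quotient has the same Killing
form as $(\im\HH,\times)$, so it is $\su(2)$. Choose $X$ in a Levi subalgebra
with $|x|=1$. It acts on this subalgebra with the eigenvalues $0,\pm i$.

Let $m_0$ and $m_1$ be the multiplicities of the eigenvalues $0$ and $i$ of such
an element in a real $\su(2)$-module. Then $m_0-m_1$ is the number of trivial
summands. Hence $m_0-m_1\geq0$ for $\mathrm{ad}\,X$. For $A_x$, the module
$\s\oplus E_0\oplus\s^*$ contributes $0$ to this difference, and $\HH^k$
contributes $-2k$. But both multiplicities are determined by the square of the
operator, a contradiction.
\end{proof}

\subsection{Nilmanifolds with prescribed $\sigma_T$}\label{sec.nil}
Let $L=\R^n$, and let $b$ be a positive definite scalar product on
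$W=\Lambda^2L$. Equip $V=L\oplus W\oplus L^*$ with the scalar product of index
$n$ given by $b$ and the natural pairing. Let $T$ be the $3$-form whose only
component is
\[
T(x,y,w)=b(x\wedge y,w),\qquad x,y\in L,\ w\in W.
\]
The product is graded if $L,W,L^*$ have the degrees $1,2,3$. All products of
four elements vanish, so \eqref{eq.main} holds. The form $\sigma_T$ is the
pull-back of the $4$-form $\cyc{x,y,z}b(x\wedge y,z\wedge t)$ on $L$.

Every $4$-form $\theta$ on $L$ arises in this way. Indeed, take
$b=\frac13\theta+r\,b_0$, where $b_0$ is induced by the standard scalar product
of $L$ and $r$ is large. If $\theta$ has trivial kernel, then $(L,\theta)$ is
recovered from $V$ as $(V/N,\sigma_T)$. For $n=4$ we see that the bound in
Theorem \ref{thm.C1} is sharp.

As in \cite{AFF}, we identify the space by finding a subalgebra transversal to
the isotropy algebra. The operators $D_{x,y}$ span an abelian algebra $\h$ of
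maps $L\to L^*$, to which we give the degree $2$. The Nomizu algebra
$\g=\h\oplus V$ is graded and nilpotent, and $M(V)=G/H$ for the corresponding
simply connected groups. For $x,y\in L$ we have
$[x,y]=\frac19D_{x,y}-\frac13x\wedge y$. Hence
\[
\mathfrak k=L\oplus[L,L]\oplus L^*
\]
is a graded subalgebra complementary to $\h$. The multiplication map
$K\times H\to G$ is triangular in exponential coordinates and thus a
diffeomorphism. So $K$ acts simply transitively on $M(V)$, preserving $g$
and $T$.

If $b$ is rational, $\mathfrak k$ has rational structure constants, and $K$ has
a uniform lattice $\Gamma$. For $n=4$ and $\theta\neq0$, the quotient
$\Gamma\backslash K$ is a compact Cartan--Schouten space of dimension $14$ and
index four, with solvable tangent algebra and $\sigma_T\neq0$. Theorem
\ref{thm.compact} therefore fails without a global parallel frame.

\appendix
\section{The Nomizu construction in indefinite signature}\label{app.nomizu}

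Let $V$ carry a non-degenerate scalar product and a $3$-form $\bar T$. Let
$\h\subset\so(V)$ be a subalgebra annihilating $\bar T$, and let
$\bar\kr:\Lambda^2V\to\h$ be $\h$-equivariant. On $\g=\h\oplus V$ put
\[
[B+x,C+y]=\big([B,C]-\bar\kr(x,y)\big)+\big(By-Cx-\bar T(x,y)\big).
\]
In \cite[Appendix A]{AFF} it is shown that pair symmetry makes the second
Bianchi identity redundant. The proof there projects orthogonally onto $\h$,
which is not possible if $\h$ is degenerate. The following variant needs no
projection.

\begin{lem}
Suppose that $\ip{\bar\kr(x,y)z,w}=\ip{\bar\kr(z,w)x,y}$ and
$\cyc{x,y,z}\bar\kr(x,y)z=\cyc{x,y,z}\bar T(\bar T(x,y),z)$. Then $\g$ is a Lie
algebra.
\end{lem}

\begin{proof}
By equivariance, the Jacobi identity holds if one argument lies in $\h$. For
three arguments in $V$, its $V$-component is the second hypothesis. Its
$\h$-component vanishes because
\[
\cyc{x,y,z}\ip{\bar\kr(\bar T(x,y),z)u,v}
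=-\cyc{x,y,z}\ip{\bar\kr(u,v)z,\bar T(x,y)}
=(\bar\kr(u,v)\cdot\bar T)(x,y,z)=0.\qedhere
\]
\end{proof}

Let $G$ be a Lie group with Lie algebra $\g$, and let $H$ be the connected
subgroup with Lie algebra $\h$. Even if $H$ is not closed, its cosets foliate a
neighbourhood of the identity with a smooth leaf space. The scalar product of
$V$ defines an invariant metric on this local quotient. Its canonical connection
is metric, and has parallel torsion $\bar T$ and parallel curvature $\bar\kr$;
see \cite{No} and \cite[Ch.~X]{KN}. If $H$ is closed, this connection is defined
on all of $G/H$ and is complete.

\section{Malcev algebras}\label{app.malcev}

We collect the structural results used above. An algebra $K$ is \emph{solvable}
if the series $K_0=K$, $K_{j+1}=K_jK_j$ reaches zero. Parts (1) and (3) and the
complete reducibility in (4) are due to Kuzmin \cite{Ku68}; see also the account
\cite{Ku14}. Part (2) is proved in \cite{Gr,Ku77}. The irreducible modules
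needed for (4) were determined by Carlsson \cite{Ca}, and the real case follows
by complexification.

\begin{thm}\label{thm.facts}
Let $V$ be a finite-dimensional Malcev algebra over $\R$ or $\C$.
\begin{enumerate}
\item There is a largest solvable ideal $\rad$, the radical, and $V/\rad$ is a
direct sum of simple algebras. The real simple Malcev algebras that are not Lie
algebras are $\im\OO$, $\im\OO'$ and $\im\OO\ox\C$.
\item There is a subalgebra complementary to $\rad$, called a Levi factor.
\item If $V$ is solvable, the operators $A_x$ are simultaneously triangular in
some basis of the complexification.
\item Let $\s\subset V$ be a $7$-dimensional simple subalgebra that is not a Lie
algebra. Under the operators $A_x$ with $x\in\s$, the space $V$ is a direct sum
of trivial modules and copies of $\s$.
\end{enumerate}
\end{thm}

\end{document}
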